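\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Para}{\mathsf{Para}}
\newcommand{\Coz}{\mathsf{Coz}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\operatorname{id}}
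\newcommand{\pr}{\operatorname{pr}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classifying spaces of arbitrary stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noohi proved that the quotient stack of a topological groupoid has an atlas
which is a universal weak equivalence. We show that every stack of
$\infty$-groupoids on topological spaces receives a universal weak equivalence
from a space, which can be taken to be an atlas as soon as any atlas exists.
If the stack is a colimit of spaces, this atlas has the section extension
property over all paracompact spaces, and it classifies the sections of the
stack over them up to concordance. The construction is functorial on small
diagrams of every shape.
\end{abstract}

\maketitle

% ----------------------------------------------------------------
\section{Introduction}

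Many stacks of interest in topology are not given by a topological groupoid.
Among them are higher gerbes, classifying stacks of topological $2$-groups and
simplicial groups, stacks attached to topological categories, colimits of
topological stacks, and mapping stacks with a general source.

For stacks which do come from a topological groupoid, the basic tool of homotopy
theory is a theorem of Noohi (\cite{Noohi}, Theorems 1.1 and 6.3). Such a stack
$\X$ has an atlas $\varphi\colon X\to\X$ which is a {\em classifying space},
meaning that every base extension of $\varphi$ to a topological space is a weak
equivalence. Noohi's atlas is even locally shrinkable, so maps from paracompact
spaces to $\X$ lift to $X$, uniquely up to homotopy. He also obtains classifying
spaces for stacks which have a representable diagonal and look topological when
tested on CW complexes ([ibid.], $\S$9). Related constructions are due to Ebert
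\cite{Ebert} and, for stacks of categories, to Roberts \cite{Roberts}.

A general stack $\X$ is known to have a weak homotopy type $\Pi\X$, in the form
of an abstract $\infty$-groupoid; see \cite{Dugger,DuIs,Carchedi,CoNo} for
various settings. This gives a meaning to weak equivalences of stacks. It does
not provide a space mapping to $\X$ with the base extension and lifting
properties above. We construct such a space, assuming neither a presentation,
nor a representable diagonal, nor a bound on the truncation level.

The lifting property we use is Dold's section extension property \cite{Dold}.
Roughly, $\varphi$ is {\em soft over $T$} if every partially defined lift of a
map $T\to\X$ extends to $T$ after its domain is shrunk slightly
(Definition \ref{D:soft}). A map of spaces is shrinkable exactly when it is soft
over all spaces, and softness also makes sense for nonrepresentable morphisms.
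Our main result is as follows.

\begin{thm}\label{T:1}
Let $\X$ be any stack of $\infty$-groupoids on the category of topological
spaces, and let $\kappa\geq 2^{\aleph_0}$ be a cardinal. There is a topological
space $\Theta_\kappa(\X)$ and a morphism
$\varphi\colon\Theta_\kappa(\X)\to\X$ with the following properties.
\begin{itemize}
\item[$\mathbf{1.}$] The morphism $\varphi$ is a universal weak equivalence.
\item[$\mathbf{2.}$] It is soft over every space with at most $\kappa$ points.
If $\X$ has an atlas with at most $\kappa$ points, then $\varphi$ is an atlas.
\item[$\mathbf{3.}$] If $\X$ is the colimit of a small diagram of spaces with at
most $\kappa$ points each, then $\varphi$ is an atlas and is soft over every
paracompact space, of whatever cardinality.
\item[$\mathbf{4.}$] If $\X$ is the quotient stack of a topological groupoid with
at most $\kappa$ arrows, then $\varphi$ is locally shrinkable, and its base
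extension to every space with at most $\kappa$ points, paracompact or not, is
shrinkable.
\end{itemize}
\end{thm}

Since $\kappa$ can be as large as we like, a stack has a classifying atlas if and
only if it has an atlas. Part ($\mathbf{3}$) applies to every small colimit of
spaces; we call these {\em higher topological stacks}. In the Appendix we show
that the cardinality bound in ($\mathbf{2}$) and ($\mathbf{4}$) cannot be
removed, and that ($\mathbf{3}$) fails for general stacks and for general test
spaces.

Higher topological stacks turn out to be the quotient stacks $[\bbX]$ of
simplicial spaces $\bbX$. Our second result says that {\em every} such
presentation yields a good atlas. No Kan, cofibrancy or separation condition is
needed.

\begin{thm}\label{T:2}
Let $\bbX$ be a simplicial space. There is a space $B\bbX$, homotopy equivalent
to the fat realization $\|\bbX\|$, and a natural atlas $B\bbX\to[\bbX]$ which is
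a universal weak equivalence and is soft over all paracompact spaces. For every
paracompact space $T$, it induces an equivalence
$$\Map(T,B\bbX)\ \simeq\ \colim_{[n]\in\Delta^{op}}\,[\bbX](T\times\Delta^n).$$
In particular, homotopy classes of maps $T\to\|\bbX\|$ are in bijection with
concordance classes of sections of $[\bbX]$ over $T$. If $[\bbX]$ is formed
using numerable covers only, all of this holds for every space $T$.
\end{thm}

Classification theorems of this kind were proved by Baas, B\"okstedt and Kro
\cite{BBK} for good simplicial spaces and CW complexes $T$; see also \cite{RoSt}
for simplicial groups under well-pointedness assumptions. On manifolds,
concordance classes are representable by the work of Madsen and Weiss
\cite{MaWe} for sheaves of sets, and of Berwick-Evans, Boavida de Brito and
Pavlov \cite{BBP} for $\infty$-sheaves. Closest to our setting, Pavlov
(\cite{Pavlov}, $\S$8) carries the descent theorem of \cite{BBP} over to
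numerable covers of arbitrary spaces and deduces a representability criterion.
In the last three papers the representing object is the homotopy type $\Pi\X$.
That cannot work in general unless $T$ has the homotopy type of a CW complex
(Remark \ref{R:CW}). Using the space $\Theta_\kappa(\X)$ instead, we obtain a
necessary and sufficient criterion for representability on all spaces of bounded
size (Corollary \ref{C:rep}).

Finally, we treat diagrams.

\begin{thm}\label{T:3}
Let $d\mapsto\X_d$ be a diagram of stacks indexed by a small category $\sfD$.
The spaces $\Theta_\kappa(\X_d)$ of Theorem \ref{T:1} can be chosen to form a
strict functor $\sfD\to\Top$, in such a way that the morphisms $\varphi$ form a
natural transformation.
\end{thm}

For ordinary topological stacks this produces a diagram of locally shrinkable
atlases. In (\cite{Noohi}, Theorem 12.1) such a diagram is obtained only when
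finitely many arrows leave each object of $\sfD$.

The proofs build on Milnor's construction in the forms given by Haefliger
\cite{Haefliger}, Segal \cite{Segal} and tom Dieck \cite{tD}, on Dugger's
resolutions by sums of representables \cite{Dugger}, and on Lurie's use of
spaces of sections as sheaves on a paracompact base (\cite{HTT}, $\S$7.1).
The central step is Proposition \ref{P:main}. There the fiber of $\varphi$ over
$T$, which is only a stack, is replaced by a shrinkable space over $T$ that
accounts for all partial lifts.

\tableofcontents

% ----------------------------------------------------------------
\section{Notation and conventions}\label{S:Notation}

We write $\Top$ for the category of all topological spaces, $\Top_\kappa$ for the
essentially small full subcategory of spaces with at most $\kappa$ points, and
$\Para$ for that of paracompact spaces. Paracompact spaces are assumed to be
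Hausdorff.

A {\em cozero set} in $T$ is a set $\{\rho>0\}$ with $\rho\colon T\to[0,1]$
continuous. These form a poset $\Coz(T)$ which is closed under finite
intersections. A cozero set in a cozero set of $T$ is a cozero set of $T$.
Cozero sets in a paracompact space are $F_\sigma$, hence paracompact.

An open cover is {\em numerable} if it has a subordinate locally finite partition
of unity. If $(t_i)$ is only a point-finite partition of unity, the cover by the
sets $\{t_i>0\}$ is still numerable: normalize the functions
$\max(0,2t_i-\max_j t_j)$.

A map $p\colon E\to T$ is {\em shrinkable} if it has a section $s$ such that $sp$
is homotopic to $\id_E$ over $T$. This is Dold's definition; unlike
\cite{Noohi}, we do not ask the homotopy to fix $s(T)$. Shrinkable maps are
stable under base extension. A representable morphism is {\em locally
shrinkable} if each of its base extensions to a space is shrinkable over the
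members of some open cover.

{\em Presheaves} take values in small $\infty$-groupoids. Their limits, colimits
and mapping spaces $\Hom$ are meant in the $\infty$-categorical sense \cite{HTT}.
Colimits of presheaves commute with base extension. A space is identified with
the presheaf of sets it represents. For a family $(U_i)$ of open subsets of $V$
and a finite nonempty set $S$ of indices, put $U_S=\bigcap_{i\in S}U_i$. The
presheaf $\colim_S U_S$ is the sieve on $V$ generated by the $U_i$.

A presheaf $\X$ on $\Top$ is a {\em stack} if $\X(V)\to\lim_S\X(U_S)$ is an
equivalence for all open covers, and a {\em numerable stack} if this holds for
numerable covers. In both cases $\X$ takes sums of spaces to products. No
hyperdescent is assumed. An {\em atlas} is a morphism from a space to $\X$
through which every section of $\X$ factors locally.

On any site, a {\em local equivalence} is a map of presheaves which is inverted
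by sheafification. The local equivalences form the strongly saturated class
generated by the covering sieves, and they are stable under base extension
(\cite{HTT}, $\S$6.2.2). Unless stated otherwise, $\Top$ and $\Top_\kappa$ carry
the topology of open covers. The categories $\Coz(T)$ and $\Para$ carry the
topology generated by numerable covers by cozero sets. Large sites are handled by
passing to a larger universe. Stackification keeps values small, since its value
on $T$ can be computed on the open subsets of $T$.

For a simplicial presheaf $Q$, we write $FQ=\colim_{\Delta^{op}}Q_n$ for the
underlying presheaf of $\infty$-groupoids. This applies in particular to a
simplicial space $\bbX=(X_n)$. The stackification of $F\bbX$ is denoted by
$[\bbX]$, and its numerable stackification by $[\bbX]_{num}$. For the nerve of a
topological groupoid, $[\bbX]$ is the usual quotient stack.

% ----------------------------------------------------------------
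\section{Some descent lemmas}\label{S:Lemmas}

The facts collected in this section are standard. We prove them in the form in
which they will be used.

\subsection{Weak equivalences}

For a presheaf $\X$ on $\Top$, set $\Pi\X=\colim_{\Delta^{op}}\X(\Delta^n)$, where
$\Delta^n$ is the topological simplex. For a space $T$ this is the singular
complex $\Sing T$.

\begin{defn}\label{D:classifying}
A morphism $f\colon\Y\to\X$ of presheaves is a {\bf weak equivalence} if $\Pi f$
is an equivalence. It is a {\bf universal weak equivalence} if
$\Y\times_\X T\to T$ is a weak equivalence for every space $T$ over $\X$. If, in
addition, $\Y$ is a space, we call it a {\bf classifying space} for $\X$.
\end{defn}

For representable morphisms, the last two notions are those of \cite{Noohi}.

\begin{lem}\label{L:Pi}
The functor $\Pi$ preserves colimits and finite products of presheaves. The
following are weak equivalences:
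\begin{itemize}
\item[(a)] local equivalences;
\item[(b)] base extensions of a shrinkable map of spaces along any morphism of
presheaves;
\item[(c)] morphisms $\Y\to\X$ whose base extension along every $\Delta^k\to\X$
is a weak equivalence; in particular, universal weak equivalences.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion holds because colimits of presheaves are computed objectwise
and $\Delta^{op}$ is sifted. For (a) it is therefore enough to consider the sieve
of an open cover of a space $V$. The functor $\Pi$ sends it to the subcomplex of
$\Sing V$ of simplices lying in a member of the cover. The inclusion of this
subcomplex is a weak equivalence, by the theorem on small simplices (see also
\cite{DuIs}). For (b), the section and the homotopy pull back, and $\Pi$ respects
homotopies because it preserves products.

For (c), note that $\Pi$ factors through restriction to the full subcategory of
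$\Top$ on the simplices. On that subcategory $\X$ is a colimit of representables
$\Delta^k$, and $\Y$ is the corresponding colimit of the $\Y\times_\X\Delta^k$.
\end{proof}

\subsection{Change of site}

For a functor $u\colon\sfC\to\Top$, let $u^*$ denote restriction of presheaves.

\begin{lem}\label{L:restrict}
Restriction from $\Top$ to $\Top_\kappa$, to $\Para$, or to $\Coz(T)$ with $T$
paracompact, preserves local equivalences. For every space $T$, restriction to
$\Coz(T)$ takes local equivalences for the numerable topology to local
equivalences.
\end{lem}

\begin{proof}
Since $u^*$ preserves colimits, it suffices to treat a covering sieve
$R\subset V$. The presheaf $u^*V$ is a colimit of representables. The base
extension of $u^*R\subset u^*V$ to a representable $C$ is the sieve of arrows
which land in a member of the induced cover of $uC$. In each of the listed cases
this cover is refined by a cover of $C$ in the site, so the sieve is covering.
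\end{proof}

Let $\sfC$ be small. Call a simplicial presheaf $Q$ on $\sfC$ {\em free} if each
$Q_n$ is a coproduct of representables $h_{C_j}$. We use the projective model
structure on simplicial presheaves, in which fibrations and weak equivalences
are objectwise. The small object argument attaches cells $h_C\times\Delta[n]$,
so it gives every simplicial presheaf a functorial trivial fibration from a free
one.

If $Q$ is free, the sums $\coprod_j uC_j$ form a simplicial space $uQ$. This is
the degreewise left Kan extension of $u$, evaluated at $Q$. Thus maps
$uQ\to\bbX$ correspond to maps $Q\to u^*\bbX$, and there is a unit $Q\to u^*(uQ)$.

\begin{lem}\label{L:free}
Let $Q$ be free, and let $G$ be a presheaf on $\Top$ which takes sums to
products. Restriction along the unit is an equivalence
$$\lim_{\Delta}G\big((uQ)_n\big)=\Hom(F(uQ),G)\longrightarrow\Hom(FQ,u^*G).$$
The same holds with $\Top$ replaced by the category of spaces over a space $T$.
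\end{lem}

\begin{proof}
Both sides are limits over $\Delta$, and in degree $n$ both terms are
$\prod_j G(uC_j)$.
\end{proof}

\subsection{Spaces of sections}

For spaces $V$ and $E$ over $T$, let $\Map_T(V,E)$ be the Kan complex whose
$n$-simplices are the maps $V\times\Delta^n\to E$ over $T$. We omit $T$ when it is
a point.

\begin{lem}\label{L:Segal}
The presheaf $\Map_T(-,E)$ inverts homotopy equivalences over $T$ and satisfies
descent for numerable covers.
\end{lem}

\begin{proof}
The first claim is clear. Let $(U_i)$ be a numerable cover of $V$, and let $H$ be
obtained by gluing the spaces $U_S\times\Delta^S$ along faces. The
Bousfield--Kan formula identifies $\lim_S\Map_T(U_S,E)$ with $\Map_T(H,E)$. The
projection $H\to V$ is shrinkable (\cite{Segal}, Proposition 4.1 and its proof):
a subordinate partition of unity gives a section, and one deforms linearly to it
in the simplex coordinates.
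\end{proof}

Let $\sfN$ be the poset of finite nonempty subsets of $\bbN$. Each $S\in\sfN$ is a
finite ordered set, so we have a functor $\sfN\to\Delta$. We write $X_S$ for the
value of a simplicial object on $S$.

\begin{lem}\label{L:cofinal}
Colimits of simplicial objects and limits of cosimplicial objects are unchanged
by restriction along $\sfN\to\Delta$.
\end{lem}

\begin{proof}
By (\cite{HTT}, Theorem 4.1.3.1), we must show that the poset of pairs
$(S,a)$, with $a\colon S\to[m]$ weakly increasing, is contractible for each $m$.
It is the face poset of a simplicial complex with vertex set $\bbN\times[m]$.
Every finite subcomplex lies in the star of the vertex $(N,m)$ for $N$ large.
\end{proof}

% ----------------------------------------------------------------
\section{Classifying space of a simplicial space}\label{S:Milnor}

\subsection{The construction}

Let $\bbX$ be a simplicial space. A point of $B\bbX$ is a pair $(t,y)$. Here
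$t=(t_i)_{i\in\bbN}$ is a sequence in $[0,1]$ with finite support $S(t)$ and sum
$1$, and $y\in X_{S(t)}$. Put $U_i=\{t_i>0\}$. For $S\in\sfN$, let
$c_S\colon U_S\to X_S$ send $(t,y)$ to the face of $y$ given by $S\subset S(t)$.
We give $B\bbX$ the coarsest topology in which all $t_i$ are continuous and all
preimages of open sets under the $c_S$ are open. For the nerve of a groupoid,
this is the Haefliger--Milnor construction used in \cite{Noohi}.

A {\em cocycle} in $\bbX$ on open sets $(V_i)_{i\in\bbN}$ is a family of
continuous maps $V_S\to X_S$ which is natural in $S\in\sfN$. By the choice of
topology, a continuous map $V\to B\bbX$ is the same as a pair $(t,c)$, where $t$
is a point-finite partition of unity on $V$ indexed by $\bbN$ and $c$ is a
cocycle on the sets $\{t_i>0\}$.

\begin{lem}\label{L:star}
The cover $(U_i)$ of $B\bbX$ is numerable, and each $c_S\colon U_S\to X_S$ is
shrinkable.
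\end{lem}

\begin{proof}
For the first claim see $\S$\ref{S:Notation}. Let $b_S$ be the barycenter of
$\Delta^S$. Then $y\mapsto(b_S,y)$ is a section of $c_S$. On $U_S\times[0,1]$,
consider the partition of unity $t'=rt+(1-r)b_S$, where $r$ is the second
coordinate. The set $\{t'_i>0\}$ lies over $U_i$, so the cocycle $c$ restricts to
these sets. The resulting map $(t',c)\colon U_S\times[0,1]\to U_S$ is the
required homotopy over $X_S$.
\end{proof}

\begin{lem}\label{L:criterion}
Let $\bbY$ be a simplicial space over $T$. Let $p\colon E\to T$ be a space with a
numerable cover $(E_i)_{i\in\bbN}$ and shrinkable maps $E_S\to Y_S$ over $T$,
natural in $S$; for example, $E=B\bbY$. Then
$$\Map_T(E,Z)\simeq\lim_\Delta\Map_T(Y_n,Z),$$
naturally in the space $Z$ over $T$. If the map
$\Map_T(T,E)\to\lim_\Delta\Map_T(Y_n,E)$ is an equivalence, then $p$ is
shrinkable.
\end{lem}

\begin{proof}
Put $G=\Map_T(-,Z)$. Lemmas \ref{L:Segal} and \ref{L:cofinal} give equivalences
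$$G(E)\longrightarrow\lim_S G(E_S)\longleftarrow\lim_S G(Y_S)
\longleftarrow\lim_\Delta G(Y_n),$$
all compatible with the maps from $G(T)$. Under the last hypothesis, it follows
that $p^*\colon\Map_T(T,E)\to\Map_T(E,E)$ is an equivalence. So $\id_E$ is
homotopic over $T$ to $sp$ for some section $s$.
\end{proof}

We recover the known comparison with the fat realization (cf.\ \cite{tD}).

\begin{cor}\label{C:fat}
The spaces $B\bbX$ and $\|\bbX\|$ are homotopy equivalent.
\end{cor}

\begin{proof}
The complex $\Map(\|\bbX\|,Z)$ is the fat totalization of the cosimplicial Kan
complex $\Map(X_n,Z)$, which computes its homotopy limit. By Lemma
\ref{L:criterion}, the two spaces corepresent the same functor on the homotopy
category of all spaces.
\end{proof}

\subsection{The morphism to a stack}

Let $\X$ be a numerable stack. Consider the composite
\begin{equation}\label{E:Phi}
\Phi\colon\Hom(F\bbX,\X)\longrightarrow\lim_S\X(X_S)
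\xrightarrow{\ c_S^*\ }\lim_S\X(U_S)\simeq\X(B\bbX).
\end{equation}
It is natural in $\bbX$ and $\X$. Thus every morphism $\eps\colon F\bbX\to\X$
determines a morphism $\Phi(\eps)\colon B\bbX\to\X$.

\begin{prop}\label{P:uwe}
If $\eps$ is a local equivalence, or if it is an equivalence on all simplices
$\Delta^n$, then $\Phi(\eps)$ is a universal weak equivalence.
\end{prop}

\begin{proof}
Let $T$ be a space over $\X$. We have morphisms of presheaves over $T$
$$B\bbX\times_\X T\longleftarrow\colim_S\,(U_S\times_\X T)
\longrightarrow\colim_S\,(X_S\times_\X T)\longrightarrow T.$$
The first is a base extension of a covering sieve. The second is a colimit of
base extensions of the shrinkable maps $c_S$. By Lemma \ref{L:cofinal}, the third
is the base extension of $\eps$, so it is a local equivalence or an equivalence
on simplices. All three are weak equivalences by Lemma \ref{L:Pi}.
\end{proof}

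% ----------------------------------------------------------------
\section{Soft morphisms}\label{S:Soft}

Let $f\colon\Y\to\X$ be a morphism of numerable stacks, $x\colon T\to\X$ a
morphism from a space, and $V\subset T$ an open set. The $\infty$-groupoid
$L_x(V)$ of {\em lifts} of $x$ over $V$ is the homotopy fiber of $\Y(V)\to\X(V)$
at $x|_V$. A lift is thus a pair $(g,\alpha)$, with $g\in\Y(V)$ and $\alpha$ a
path from $fg$ to $x|_V$.

\begin{defn}\label{D:soft}
We say that $f$ is {\bf soft over} $T$ if the following holds for every
$x\colon T\to\X$ and every continuous $\rho\colon T\to[0,1]$. For each lift of $x$
over $\{\rho>0\}$ there is a lift of $x$ over $T$ such that the two restrict to
the same component of $L_x(\{\rho>1/2\})$.
\end{defn}

Taking $\rho=0$, we see that every $x\colon T\to\X$ then has a lift. Softness over
$T$ is stable under base extension of $f$. The next lemma is due to Dold
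(\cite{Dold}, $\S$3).

\begin{lem}\label{L:Dold}
A map of spaces $p\colon E\to T$ is shrinkable if and only if it is soft over
every space.
\end{lem}

\begin{proof}
Let $H$ be a homotopy over $T$ from $sp$ to $\id_E$. By base extension, it is
enough to treat $x=\id_T$. Let $\sigma$ be a section over $\{\rho>0\}$. Choose a
continuous $\lambda\colon[0,1]\to[0,1]$ which is $0$ on $[0,1/4]$ and $1$ on
$[1/2,1]$. The section $v\mapsto H(\sigma(v),\lambda\rho(v))$ extends by $s$ to
$T$, and equals $\sigma$ on $\{\rho>1/2\}$.

Conversely, softness gives a section $s$. Apply softness to
$E\times[0,1]\to T$, with $\rho(e,r)=|2r-1|$ and the lift which is $sp$ for
$r<1/2$ and $\id_E$ for $r>1/2$. This gives the homotopy.
\end{proof}

We now come to the main technical result.

\begin{prop}\label{P:main}
Let $\bbX$ be a simplicial space, $\X$ a numerable stack, and
$\eps\colon F\bbX\to\X$ a morphism. Let $T$ be a space such that the restriction
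of $\eps$ to $\Coz(T)$ is a local equivalence. Then
$\varphi=\Phi(\eps)\colon B\bbX\to\X$ is soft over $T$.
\end{prop}

\begin{proof}
Fix $x\colon T\to\X$. We will construct a shrinkable map of spaces
$p\colon E\to T$, a map $e\colon E\to B\bbX$, and a path $\gamma$ from $\varphi e$
to $xp$. Every section $\sigma$ of $p$ over an open set then gives a lift
$(e\sigma,\sigma^*\gamma)$ of $x$, compatibly with restriction. We will show that
every lift over a cozero set is equivalent to one of this form. The proposition
then follows by applying Lemma \ref{L:Dold} to $p$.

\medskip\noindent{\em Step 1: the space $E$.}
Let $u\colon\Coz(T)\to\Top$ be the forgetful functor. We view $x$ as a map from
the terminal presheaf $*$ on $\Coz(T)$ to $u^*\X$. Set
$$P=u^*F\bbX\times_{u^*\X}*,$$
and let $\gamma_P$ be the tautological path between the two maps $P\to u^*\X$.
The map $P\to *$ is a base extension of $u^*\eps$, so it is a local equivalence.

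The projective model structure is right proper. Hence simplicial presheaves over
$u^*\bbX$ model presheaves over $u^*F\bbX$, although $u^*\bbX$ need not be
fibrant. We can therefore represent $P\to u^*F\bbX$ by a fibration
$Q\to u^*\bbX$ with $Q$ free. Put $\bbY=uQ$. Each $Y_n$ is a sum of cozero sets of
$T$, and $\bbY$ is a simplicial space over $T$. It comes with a map
$f\colon\bbY\to\bbX$. Let $E=B\bbY$, let $p\colon E\to T$ be the projection, and
let $e=Bf$.

By Lemma \ref{L:Segal}, $G=\Map_T(-,E)$ restricts to a sheaf on $\Coz(T)$. Since
$P\to *$ is a local equivalence, Lemma \ref{L:free} gives
$$G(T)\simeq\Hom\big(P,G|_{\Coz(T)}\big)\simeq\lim_\Delta G(Y_n).$$
So $p$ is shrinkable, by Lemma \ref{L:criterion}.

\medskip\noindent{\em Step 2: the path $\gamma$.}
Let $q\colon F\bbY\to T$ be the augmentation. The equivalence
$\Hom(F\bbY,\X)\simeq\Hom(P,u^*\X)$ of Lemma \ref{L:free} takes $\eps\circ Ff$ and
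$xq$ to the endpoints of $\gamma_P$. So there is a path $\gamma_0$ from
$\eps\circ Ff$ to $xq$ which restricts to $\gamma_P$. By naturality of $\Phi$, the
path $\gamma=\Phi(\gamma_0)$ goes from $\varphi e$ to $xp$.

\medskip\noindent{\em Step 3: every lift comes from $E$.}
Let $(g,\alpha)$ be a lift over $V\in\Coz(T)$. Write $g=(t,c)$ and
$V_i=\{t_i>0\}$. All the $V_S$ belong to $\Coz(T)$. Define a simplicial presheaf
$K$ on $\Coz(T)$ by letting $K(O)$ be the nerve of the ordered set
$\{i\in\bbN : O\subset V_i\}$. It is built by attaching one cell
$h_{V_S}\times\Delta[\#S-1]$ for each $S\in\sfN$. Hence $K$ is cofibrant, and maps
$K\to u^*\bbX$ are precisely the cocycles on $(V_i)$; likewise for $\bbY$.
Moreover, $FK$ is the sieve $\colim_S h_{V_S}$, so that
$$\X(V)\simeq\lim_S\X(V_S)\simeq\Hom(FK,u^*\X).$$
By \eqref{E:Phi}, this equivalence identifies $(t,c)^*\circ\Phi$ with restriction
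along $Fc\colon FK\to u^*F\bbX$. The identification is natural in the simplicial
space in which the cocycle takes values.

Thus $\alpha$ is a path from $u^*\eps\circ Fc$ to the constant map $x$. By the
definition of $P$, such a path is the same as a map $FK\to P$ over $u^*F\bbX$.
Since $K$ is cofibrant and $Q\to u^*\bbX$ is a fibration, this map is represented
by a strict lift $\tilde c\colon K\to Q$ of $c$. In other words, the restriction
of $\gamma_P$ along $F\tilde c$ is homotopic to $\alpha$ relative to its
endpoints.

Composing $\tilde c$ with the unit $Q\to u^*\bbY$, we obtain a cocycle $c'$ in
$\bbY$ whose components are maps over $T$, and $fc'=c$. Then $\sigma=(t,c')$ is a
section of $p$ over $V$ with $e\sigma=g$. The path $\sigma^*\gamma$ is the
restriction of $\gamma_0$ along $Fc'$, that is, the restriction of $\gamma_P$
along $F\tilde c$. Therefore $(e\sigma,\sigma^*\gamma)$ and $(g,\alpha)$ lie in the
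same component of $L_x(V)$.
\end{proof}

% ----------------------------------------------------------------
\section{Classifying space of a stack}\label{S:Existence}

\subsection{Stacks with a given presentation}

\begin{thm}\label{T:simplicial}
For every simplicial space $\bbX$, the morphism $B\bbX\to[\bbX]$ given by
\eqref{E:Phi} is an atlas and a universal weak equivalence, and it is soft over
every paracompact space. The morphism $B\bbX\to[\bbX]_{num}$ is an atlas and a
universal weak equivalence, and it is soft over every space.
\end{thm}

\begin{proof}
In both cases the canonical map $\eps$ from $F\bbX$ is a local equivalence, so
Proposition \ref{P:uwe} applies. Softness follows from Lemma \ref{L:restrict} and
Proposition \ref{P:main}. The canonical atlas $X_0$ factors through $B\bbX$ by the
section of $c_{\{0\}}$, so $B\bbX$ is an atlas too.
\end{proof}

\subsection{Arbitrary stacks}\label{SS:arbitrary}

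Let $\X$ be a numerable stack, let $\kappa\geq 2^{\aleph_0}$, and let
$u\colon\Top_\kappa\to\Top$ be the inclusion. Choose a free simplicial presheaf
$Q$ on $\Top_\kappa$ whose values are Kan complexes, together with an equivalence
$FQ\simeq u^*\X$. Put $\bbX=uQ$. By Lemma \ref{L:free}, the chosen equivalence
extends to a morphism $\eps\colon F\bbX\to\X$. We define
$$\Theta_\kappa(\X)=B\bbX,\qquad\varphi=\Phi(\eps).$$

\begin{lem}\label{L:small}
The morphism $\eps$ is an equivalence on every $V\in\Top_\kappa$.
\end{lem}

\begin{proof}
A map from $V$ to a sum of spaces partitions $V$ into open sets, each of which
maps to a single summand. Hence the simplicial set $\bbX(V)$ is the colimit of
the simplicial sets $\prod_{W\in\pi}Q(W)$, where $\pi$ runs over the directed set
of partitions of $V$ into nonempty open subsets. Since the $Q(W)$ are Kan
complexes, this product is a homotopy product. So it maps by an equivalence to
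$\prod_{W\in\pi}\X(W)\simeq\X(V)$. Directed colimits of simplicial sets are
homotopy colimits, and the lemma follows.
\end{proof}

\begin{lem}\label{L:present}
If $\X$ is the colimit, in stacks, of a small diagram of spaces
$Y_j\in\Top_\kappa$, then $\eps$ is a local equivalence. In particular, the
higher topological stacks are exactly the stacks of the form $[\bbX]$.
\end{lem}

\begin{proof}
Let $\Z$ be a stack; then $u^*\Z$ is a sheaf on $\Top_\kappa$. The map from the
presheaf colimit of the $Y_j$ to $\X$ is a local equivalence, and it remains one
after applying $u^*$ (Lemma \ref{L:restrict}). Therefore
$$\Hom(\X,\Z)\simeq\lim_j\Z(Y_j)\simeq\Hom(u^*\X,u^*\Z)\simeq\Hom(FQ,u^*\Z).$$
This equivalence is the composite of $\eps^*\colon\Hom(\X,\Z)\to\Hom(F\bbX,\Z)$
with the equivalence of Lemma \ref{L:free}. So $\eps^*$ is an equivalence for
every stack $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
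$\mathbf{1.}$ The simplices belong to $\Top_\kappa$. Apply Lemma \ref{L:small}
and Proposition \ref{P:uwe}.

$\mathbf{2.}$ If $T\in\Top_\kappa$, the restriction of $\eps$ to $\Coz(T)$ is an
equivalence by Lemma \ref{L:small}, so Proposition \ref{P:main} applies. In
particular, an atlas with at most $\kappa$ points factors through $\varphi$, which
makes $\varphi$ an atlas.

$\mathbf{3.}$ By Lemma \ref{L:present} we have $\X\simeq[\bbX]$. Apply Theorem
\ref{T:simplicial}.

$\mathbf{4.}$ Let $T\in\Top_\kappa$ be a space over $\X$. The diagonal of $\X$ is
representable, so $E=B\bbX\times_\X T$ and $Y_n=X_n\times_\X T$ are spaces. The
sets $E_i=U_i\times_\X T$ form a numerable cover of $E$. The maps $E_S\to Y_S$ are
base extensions of the $c_S$, hence shrinkable.

For every $C\in\Top_\kappa$ over $\X$, the space $C\times_\X T$ has at most
$\kappa$ points, because there are at most $\kappa$ isomorphisms between any two
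points of $\X$. Consequently the presheaves $Q'_n=Q_n\times_{u^*\X}h_T$ form a
free simplicial presheaf on the slice category $\Top_\kappa/T$, whose associated
simplicial space is $\bbY$. Furthermore, $FQ'\simeq FQ\times_{u^*\X}h_T\simeq h_T$
is the terminal presheaf on this category. By Lemma \ref{L:free}, the map
$\Map_T(T,E)\to\lim_\Delta\Map_T(Y_n,E)$ is an equivalence. By Lemma
\ref{L:criterion}, $E\to T$ is shrinkable.

This applies to the object space of the given groupoid. Every map from a space
to $\X$ factors locally through the object space, so $\varphi$ is locally
shrinkable.
\end{proof}

\begin{rem}\label{R:numerable}
The proofs of ($\mathbf{1}$) and ($\mathbf{2}$) only use that $\X$ is a numerable
stack.
\end{rem}

\begin{cor}
Every stack of essentially small groupoids with representable diagonal is
homotopical in the sense of (\cite{Noohi}, Definition 9.1). The mapping stack of
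any two topological stacks has a classifying space.
\end{cor}

\begin{proof}
Both are special cases of Theorem \ref{T:1}.$\mathbf{1}$.
\end{proof}

The second statement was proved in \cite{Mapping} when the source has a locally
compact presentation.

% ----------------------------------------------------------------
\section{Concordance and homotopy types}\label{S:Concordance}

\subsection{What the classifying space classifies}

For a numerable stack $\X$ and a space $T$, let $\X^T$ be the numerable stack
$Z\mapsto\X(T\times Z)$. Following \cite{BBP,Pavlov}, we consider
$$\Con\X(T)=\Pi(\X^T)=\colim_{[n]\in\Delta^{op}}\X(T\times\Delta^n).$$
Its components are the {\em concordance classes} of sections of $\X$ over $T$.
For a space $Y$ we have $\Con Y(T)=\Map(T,Y)$.

\begin{lem}\label{L:softwe}
A morphism $f\colon\Y\to\X$ of numerable stacks which is soft over all closed
disks $D^n$ is a weak equivalence.
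\end{lem}

\begin{proof}
By Lemma \ref{L:Pi}(c) and base extension, we may assume that $\X=\Delta^k$. By
Remark \ref{R:numerable} and Lemma \ref{L:Pi}(c), there is a weak equivalence
$\psi\colon Y\to\Y$ from a space. We show that $Y$ is weakly contractible. It is
nonempty, since softness over $D^0$ gives a point of $\Y$.

Let $a\colon S^{n-1}\to Y$ be a map, with $n\geq1$. On the annulus
$A=\{1/2\leq|v|\leq1\}$, define $g\colon A\to\Y$ as the radial projection followed
by $\psi a$. Since $\Delta^k$ is convex, $fg$ extends to a map
$x\colon D^n\to\Delta^k$. Apply softness to $x$, the function
$\rho(v)=\max(0,2|v|-1)$, and the lift $g$. We obtain a morphism $D^n\to\Y$ whose
restriction to $S^{n-1}$ is equivalent to $\psi a$. So $\Pi(\psi a)$ is
null-homotopic. As $\Pi\psi$ is an equivalence, $a$ is null-homotopic.
\end{proof}

\begin{thm}\label{T:concordance}
Let $\varphi\colon X\to\X$ be a morphism from a space to a numerable stack. If
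$\varphi$ is soft over $T\times D^n$ for all $n$, it induces an equivalence
$\Map(T,X)\simeq\Con\X(T)$. In particular,
$$\Map\big(T,\Theta_\kappa(\X)\big)\simeq\Con\X(T)$$
for every $T\in\Top_\kappa$, and, under the hypothesis of Theorem
\ref{T:1}.$\mathbf{3}$, for every paracompact $T$.
\end{thm}

\begin{proof}
The lifts of a morphism $D^n\to\X^T$ over an open set $V$ are the lifts of the
corresponding morphism $T\times D^n\to\X$ over $T\times V$. Hence $X^T\to\X^T$ is
soft over all disks, and Lemma \ref{L:softwe} applies. For the last sentence, use
Theorem \ref{T:1} and Remark \ref{R:numerable}, noting that $\Top_\kappa$ and
$\Para$ are closed under products with $D^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Combine Corollary \ref{C:fat} with Theorems \ref{T:simplicial} and
\ref{T:concordance}.
\end{proof}

\begin{cor}\label{C:rep}
For a presheaf $G$ on $\Top$, the following are equivalent.
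\begin{itemize}
\item[(i)] The presheaf $G$ is a numerable stack, and $G(T)\to G(T\times[0,1])$ is
an equivalence for all $T$.
\item[(ii)] For every cardinal $\kappa$ there is a space $Y$ such that
$G\simeq\Map(-,Y)$ on $\Top_\kappa$.
\end{itemize}
\end{cor}

\begin{proof}
Under (i), $G$ inverts homotopy equivalences, so $G\simeq\Con G$. We may assume
that $\kappa\geq 2^{\aleph_0}$ and take $Y=\Theta_\kappa(G)$. The converse follows
from Lemma \ref{L:Segal}.
\end{proof}

\begin{rem}\label{R:CW}
Theorem \ref{T:concordance} and Lemma \ref{L:Segal} show that $\Con\X$ is a
numerable stack, which recovers Pavlov's descent theorem. If $T$ has the homotopy
type of a CW complex, Theorem \ref{T:concordance} also gives back the known
formula $\Con\X(T)\simeq\Hom(\Sing T,\Pi\X)$. There is no other $T$ for which this
formula holds naturally in $\X$. Indeed, applied to the weak equivalence
$|\Sing T|\to T$, it shows that $T$ is dominated by a CW complex.
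\end{rem}

\subsection{The homotopy type of a higher topological stack}

By Lemma \ref{L:Pi}(c), every classifying space of $\X$ has the weak homotopy type
$\Pi\X$. With a paracompactness assumption we get an actual homotopy type. For
nerves of groupoids, see \cite{Ebert} and (\cite{Noohi}, $\S$8.2); for
well-pointed topological categories, compare \cite{Roberts}.

\begin{prop}\label{P:htpytype}
Let $\bbX$ be a simplicial space with all $X_n$ paracompact. Then $B\bbX$, as an
object of the homotopy category of all spaces, depends only on the stack
$[\bbX]$, and does so functorially.
\end{prop}

\begin{proof}
Let $u\colon\Para\to\Top$ be the inclusion. For every space $Z$, the presheaf
$G_Z=\Map(-,Z)$ is a sheaf on $\Para$. Lemmas \ref{L:criterion} and
\ref{L:restrict} give
$$\Map(B\bbX,Z)\simeq\lim_\Delta G_Z(X_n)\simeq\Hom(u^*F\bbX,G_Z)
\simeq\Hom(u^*[\bbX],G_Z),$$
naturally in $Z$. The last term is a functor of $[\bbX]$. Pass to $\pi_0$ and
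apply the Yoneda lemma.
\end{proof}

% ----------------------------------------------------------------
\section{Classifying spaces for diagrams of stacks}\label{S:Diagram}

The only choice made in $\S$\ref{SS:arbitrary} is that of the resolution $Q$. It
can be made for a whole diagram at once.

\begin{proof}[Proof of Theorem \ref{T:3}]
By (\cite{HTT}, Proposition 4.2.4.4), the functor $(d,V)\mapsto\X_d(V)$ on
$\sfD\times\Top_\kappa^{op}$ is equivalent to a strict functor to Kan complexes.
Apply the functorial free resolution of $\S$\ref{S:Lemmas} for each $d$. We get a
strict diagram $d\mapsto Q_d$ of free simplicial presheaves with Kan values, and
a natural equivalence $FQ_d\simeq u^*\X_d$. Then $d\mapsto B(uQ_d)$ is a strict
diagram of spaces.

The equivalence of Lemma \ref{L:free} and the map $\Phi$ are natural in both
variables. Passing to ends over $\sfD$, they turn the natural equivalence above
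into a natural transformation $B(uQ_d)\to\X_d$. Its components are the morphisms
of $\S$\ref{SS:arbitrary}.
\end{proof}

Since $\sfD$ is small, one $\kappa$ can be chosen so that parts ($\mathbf{3}$) and
($\mathbf{4}$) of Theorem \ref{T:1} apply to all the higher topological stacks,
respectively topological stacks, in the diagram. The diagram of classifying
spaces is unique up to objectwise weak equivalence, because its singular complex
is equivalent to $d\mapsto\Pi\X_d$.

% ----------------------------------------------------------------
\section{Appendix: Three counterexamples}\label{A:Examples}

The first example is a variant of the familiar fact that bundles need not be
numerable. It shows that the restrictions on the test spaces in Theorem
\ref{T:1} cannot be dropped.

\begin{ex}\label{Ex:double}
Let $\X$ be the stack of double covers, and let $Y\to\X$ be any morphism from a
space. We construct a Hausdorff space $T$ and a morphism $x\colon T\to\X$ which
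does not lift to $Y$.

Let $\tilde Y$ be the double cover of $Y$, with involution $\tau$. Choose a set
$\Lambda$ of cardinality greater than $\#\tilde Y+\aleph_0$. Give
$\tilde T=\mathbb{R}^\Lambda\setminus\{0\}$ the product topology, and let $x$
classify $\tilde T\to T=\tilde T/\{\pm1\}$. A lift of $x$ would give an equivariant
map $h\colon\tilde T\to\tilde Y$.

There is an uncountable set $\Lambda'\subset\Lambda$ such that the basis vectors
$e_a$, $a\in\Lambda'$, all have the same image $y$ under $h$. Choose a
neighborhood $W$ of $y$ with $W\cap\tau W=\emptyset$. For $a\in\Lambda'$, choose a
finite set $J_a\ni a$ such that every vector agreeing with $e_a$ on $J_a$ is
mapped into $W$. Take a countably infinite $A\subset\Lambda'$, then
$b\in\Lambda'\setminus\bigcup_{a\in A}J_a$, and then $a\in A\setminus J_b$. Both
$e_a-e_b$ and $e_b-e_a$ are mapped into $W$, which contradicts equivariance.

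Since $\X$ satisfies condition (i) of Corollary \ref{C:rep}, the bound $\kappa$ is
needed there as well.
\end{ex}

The second example shows that Theorem \ref{T:3} does not extend to large
diagrams.

\begin{ex}
One cannot choose an atlas $\Theta(\X)\to\X$ for every topological stack so that
every morphism of topological stacks is covered by a map of the chosen atlases.

Suppose one could. Let $Y$ be the atlas chosen for the stack $\X$ of double
covers, and take $x\colon T\to\X$ as in Example \ref{Ex:double}. The atlas chosen
for the space $T^{\bbN}$ has a section over some nonempty open set $V$. So every
morphism $T^\bbN\to\X$ lifts to $Y$ over $V$; in particular, so does
$x\circ\pr_n$ for each $n$. For large $n$ the projection $\pr_n\colon V\to T$ has a
section. Hence $x$ lifts to $Y$, a contradiction.
\end{ex}

The last example shows that Theorem \ref{T:1}.$\mathbf{3}$ fails for general
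stacks.

\begin{ex}
Let $\X(T)$ be the set of closed subsets $A\subset T$ such that
$\overline{\{z\}}\cap A=\emptyset$ for all $z\notin A$. With restriction given by
preimages, this is a sheaf of sets. Its diagonal is representable, since the
fiber product of $(T,A)$ and $(T',A')$ is the subspace
$\{(z,z') : z\in A\Leftrightarrow z'\in A'\}$ of $T\times T'$.

Let $Y\to\X$ be given by $A\subset Y$. Then $A$ is the intersection of the open
sets $Y\setminus\overline{\{y\}}$, $y\notin A$. So every preimage of $A$ is an
intersection of at most $\#Y$ open sets. Let $T$ be the one-point
compactification of a discrete set of cardinality greater than $\#Y+\aleph_0$.
The set $\{\infty\}\in\X(T)$ is not such an intersection in any neighborhood of
$\infty$. So it does not lift to $Y$, even locally.

Thus $\X$ has no atlas, and no morphism from a space to $\X$ is soft over all
compact Hausdorff spaces. In the terminology of \cite{Noohi}, $\X$ is homotopical
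but not paratopological.
\end{ex}

% ----------------------------------------------------------------
\end{document}
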